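# Poles of maximal order of Harish-Chandra's μ-function and discrete parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiermann showed that a Langlands correspondence for the cuspidal representations of the Levi subgroups of a $p$-adic group, if it is compatible with the $\mu$-function, extends to the discrete series. We give a short proof that uses no theory of unipotent orbits. The required homomorphism from $\mathrm{SL}_2$ is found by minimizing a polynomial of degree four.

**Résumé.** Nous donnons une preuve courte du théorème de Heiermann sur les paramètres des séries discrètes. La minimisation d'un polynôme de degré quatre y remplace la théorie des orbites unipotentes.

---

Let $G$ be a connected reductive group over a non-archimedean local field $F$, and consider a representation induced from a cuspidal representation of a Levi subgroup $M$, with unitary central character. Heiermann proved in [H1] that it has a square-integrable subquotient exactly when the $\mu$-function has, at the inducing representation, a pole whose order is the parabolic rank of $M$.

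In [H2] he deduced a parametrization of the discrete series from three hypotheses on cuspidal representations. Their parameters should predict the poles of the rank-one $\mu$-functions (LM), respect conjugation (LMU), and include the discrete parameters that come from no smaller Levi subgroup (LC). His main result [H2, 5.3, 5.4] is the following: *the cuspidal support of a square-integrable representation $\pi$ determines a discrete parameter $\psi_\pi$, unique up to equivalence, and every discrete parameter is obtained in this way.*

We prove this by studying one integer, the *defect*, which is the difference of the dimensions of two eigenspaces in the dual Lie algebra. It equals the parabolic rank minus the order of the pole (**5.1**), and it vanishes exactly when a discrete parameter exists (**3.1**).

The second fact is the substantial one. In [H2] it is obtained from distinguished parabolic subgroups, the Bala–Carter theorem, $L^2$-pairs, and the form of the Jacobson–Morozov theorem given in [KL]. Opdam's analogue for affine Hecke algebras [O, Appendix B] also uses Bala–Carter theory. The shortest route known to us starts from Vinberg's open orbit theorem [Kn, Theorem 10.19], which rests on the finiteness of the number of nilpotent orbits; compare [CDFZ] for open orbits and parameters. None of these results is used here. They are replaced by the matrix computation in **2.1**. We also avoid the classification of root systems in [H2, 4.5], as well as the case distinction and the additional appeal to [H1] in [H2, 5.2].

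Several ideas are borrowed. The norm of the moment map $v\mapsto[v,v^*]$ was studied by Ness [N], and its relation to $\mathfrak{sl}_2$-triples is explained in [SV, §2]. Closest to **2.1** is the work of Biquard, Collier, García-Prada and Toledo [BCGT, §3]. With the theorems of Vinberg and Jacobson–Morozov at hand, they locate an extremum of the normalized norm on the open orbit of a graded Lie algebra. We use an extremum in order to dispense with those theorems. The arguments of **2.2** are classical (see [Ca, §5.8]), and the one for uniqueness is due to Mal'cev and Kostant. The root count in **5.1** is a streamlined form of Heiermann's; see [H3] for the link with $L$-functions.

As in [H2], the group $G$ is arbitrary and cuspidal parameters may be nontrivial on $\mathrm{SL}_2$. The proofs in [H2] use (LMU) and (LC) with one more clause each than is printed there. We state these clauses explicitly, and show in **5.5** that the theorems do not follow without them.

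Section **0** recalls the facts about $\mu$, and section **1** those about the $L$-group. Section **2** constructs $\mathfrak{sl}_2$-triples, and section **3** introduces the defect. The hypotheses are stated in section **4** and the main results are proved in section **5**.

## 0. Notation and preliminaries

**0.1** Let $q$ be the order of the residue field of $F$ and $W_F$ the Weil group. We identify $F$-groups with their groups of rational points. Levi subgroups of $G$ are taken to contain a fixed maximal split torus.

For such a subgroup $M$, with split central torus $A_M$, put
$$a_M^*=X^*(A_M)\otimes\mathbb R=a_G^*\oplus a_M^{G*}.$$
The parabolic rank of $M$ is $r(M)=\dim a_M^{G*}$. An element $\lambda\in a^*_{M,\mathbb C}$ defines an unramified character $\chi_\lambda$ of $M$. A reduced root $\alpha$ of $A_M$ defines a Levi subgroup $M_\alpha\supset M$ with $a_M^*=a_{M_\alpha}^*\oplus\mathbb R\alpha$.

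Cuspidal and square-integrable representations are irreducible, and the latter have unitary central character. Every irreducible smooth representation $\pi$ is a subquotient of a normalized induced representation $i_P^G(\sigma\otimes\chi_\lambda)$, where $P$ has Levi factor $M$, $\sigma$ is unitary cuspidal and $\lambda\in a_M^*$. We call $(M,\sigma,\lambda)$ a *support* of $\pi$. It is unique up to conjugation in $G$.

**0.2** For a square-integrable representation $\tau$ of $M$, the function $\lambda\mapsto\mu^G(\tau\otimes\chi_\lambda)$ is meromorphic. We use two standard properties.

(i) *Product formula* [W, IV.3, V.2]. Let $\tau$ be a subquotient of a representation induced from a cuspidal representation $\sigma_1$ of $L\subset M$. Up to a nonzero constant,
$$\mu^G(\tau\otimes\chi_\lambda)=\prod_\alpha\mu^{L_\alpha}(\sigma_1\otimes\chi_\lambda).$$
Here $\alpha$ runs, up to sign, over the reduced roots of $A_L$ in $G$ that are not roots in $M$. The function $\mu^{L_\alpha}$ is invariant under twisting by unramified characters of $L_\alpha$.

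(ii) *Rank one* ([Si1, §5.4], [Si2]; see also [H1, 4.1]). Let $\sigma_0$ be a unitary cuspidal representation of $L$. On the real line, $t\mapsto\mu^{L_\alpha}(\sigma_0\otimes\chi_{t\alpha})$ either has no zeros or poles, or has a double zero at $0$, simple poles at two points $\pm t_0$, and no other zeros or poles.

For cuspidal $\sigma$, the order of the pole $\operatorname{ord}_{\sigma\otimes\chi_\lambda}\mu$ is the sum of the orders of the poles of the rank-one factors, with zeros counted negatively. Equivalently, it is the order of the pole along a generic line through $\lambda$. We write $f\approx g$ when $f/g$ is holomorphic and nonzero near every real point.

**0.3** Like [H2], we start from the following published result.

**Theorem** [H1]**:** *Let $\sigma$ be a unitary cuspidal representation of $M$ and $\lambda\in a_M^*$. Then $i_P^G(\sigma\otimes\chi_\lambda)$ has a square-integrable subquotient if and only if $\lambda\in a_M^{G*}$ and $\operatorname{ord}_{\sigma\otimes\chi_\lambda}\mu=r(M)$.*

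## 1.

We collect what is needed about ${}^LG=\widehat G\rtimes\Gamma$, where $\Gamma$ is the Galois group of a finite splitting field. The reference is [B, §3].

**1.1** For a Levi subgroup ${}^LM$ of ${}^LG$, let $\widehat M$ be its identity component, $\widehat{\mathfrak m}$ its Lie algebra and $Z_M$ its largest central torus. Then ${}^LM$ is the centralizer of $Z_M$. Conversely, the centralizer of a torus is a Levi subgroup whenever it maps onto $\Gamma$ [B, 3.5].

A Levi subgroup of ${}^LG$ is *relevant* if it is conjugate to one that comes from a Levi subgroup $M$ of $G$. For such $M$ we identify $a_M^*$ with $X_*(Z_M)\otimes\mathbb R\subset\operatorname{Lie}Z_M$. Then $a_M^{G*}=a_M^*\cap[\widehat{\mathfrak g},\widehat{\mathfrak g}]$, and the kernels of the nonzero weights of $a_M^*$ in $\widehat{\mathfrak g}$ are the hyperplanes $a^*_{M_\alpha}$. We write $q^x=\exp((\log q)x)$.

**1.2** Every relatively compact subgroup $C$ of ${}^LM$ lies in a maximal compact subgroup, whose Lie algebra is a real form of $\widehat{\mathfrak m}$ [Ho, XV, XVII]. We can therefore realize ${}^LM$ as a matrix group in which $C$ is unitary and $\widehat{\mathfrak m}$ is stable under the conjugate transpose $v\mapsto v^*$. The connected centralizer of $C$ is then stable under $*$, and hence reductive.

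**1.3** A *parameter* is a continuous homomorphism $\psi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$ that lifts $W_F\to\Gamma$, is algebraic on $\mathrm{SL}_2(\mathbb C)$ and takes semisimple values on $W_F$. It is *admissible* if every Levi subgroup containing its image is relevant. Equivalence is conjugacy under $\widehat G$.

A parameter with values in ${}^LM$ is *discrete in ${}^LM$* if $\psi(W_F)$ is relatively compact and no proper Levi subgroup of ${}^LM$ contains its image. A parameter that is discrete in ${}^LG$ is thus admissible.

**Lemma:** *Let $\psi$ take values in ${}^LM$, with $\psi(W_F)$ relatively compact. It is discrete in ${}^LM$ if and only if it fixes no nonzero vector of $[\widehat{\mathfrak m},\widehat{\mathfrak m}]$.*

*Proof:* The connected centralizer of $\psi$ in ${}^LM$ is that of $\psi(W_F\times\mathrm{SU}_2)$, so it is reductive by **1.2**. By **1.1**, $\psi$ is discrete exactly when the central torus $Z_M$ is a maximal torus of this group, that is, when the group equals $Z_M$. Its Lie algebra is $\operatorname{Lie}Z_M\oplus[\widehat{\mathfrak m},\widehat{\mathfrak m}]^\psi$. ∎

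## 2.

In this section $\mathfrak g$ is a complex Lie algebra of matrices, stable under $*$, and $x=x^*$ is an element of $\mathfrak g$. Let $\mathfrak g(j)$ be the eigenspace of $\operatorname{ad}x$ for the eigenvalue $j$, so that $\mathfrak g(j)^*=\mathfrak g(-j)$. We use the inner product $\langle u,v\rangle=\operatorname{tr}(uv^*)$. The adjoint of $\operatorname{ad}v$ is $\operatorname{ad}v^*$, and
$$\langle z,[v,v^*]\rangle=\langle[z,v],v\rangle.\tag{2-0-1}$$

**2.1 Lemma:** *There is an element $e\in\mathfrak g(1)$ such that $\operatorname{ad}e:\mathfrak g(-1)\to\mathfrak g(0)$ is injective.*

*Proof:* For $v\in\mathfrak g(1)$, formula (2-0-1) gives $\|v\|^2=\langle x,[v,v^*]\rangle\le\|x\|\,\|[v,v^*]\|$. Hence the function
$$\Phi(v)=\|x-[v,v^*]\|^2$$
tends to infinity with $\|v\|$, and attains its minimum at some $e\in\mathfrak g(1)$. Put $z=x-[e,e^*]$.

Let $v\in\mathfrak g(1)$ satisfy $[e,v^*]=0$. Then also $[e^*,v]=0$, and the Jacobi identity gives $[z,v]=v+[e^*,[e,v]]$. For real $t$, using (2-0-1), we obtain
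$$\Phi(e+tv)=\|z-t^2[v,v^*]\|^2=\Phi(e)-2t^2\bigl(\|v\|^2+\|[e,v]\|^2\bigr)+t^4\|[v,v^*]\|^2 .$$
Since $\Phi$ is minimal at $e$, this forces $v=0$. ∎

**2.2** By a *triple through $x$* we mean $(e,2x,f)$ with $e\in\mathfrak g(1)$, $f\in\mathfrak g(-1)$ and $[e,f]=2x$. These are the $\mathfrak{sl}_2$-relations; the zero triple is allowed.

**Proposition:** *The integer $d=\dim\mathfrak g(0)-\dim\mathfrak g(1)$ is nonnegative. It is zero if and only if there is a triple through $x$ whose centralizer in $\mathfrak g$ is zero. Any two triples through $x$ are conjugate under the group generated by $\exp\mathfrak g(0)$.*

*Proof:* Since $\dim\mathfrak g(-1)=\dim\mathfrak g(1)$, the lemma gives $d\ge0$. If $d=0$, the injection of the lemma is onto, so $2x=[e,f]$ for some $f\in\mathfrak g(-1)$.

Now take any triple through $x$. By the representation theory of $\mathfrak{sl}_2$, the map $\operatorname{ad}e$ is injective on $\mathfrak g(-1)$ and sends $\mathfrak g(0)$ onto $\mathfrak g(1)$, with kernel the centralizer of the triple. This centralizer therefore has dimension $d$, which proves the second assertion.

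The set $\Omega=\{v\in\mathfrak g(1):[\mathfrak g(0),v]=\mathfrak g(1)\}$ is Zariski open in a complex vector space, hence connected. The orbits in $\Omega$ are open by the submersion theorem, so there is only one. Finally, $e$ lies in $\Omega$, and $e$ determines $f$ by the injectivity just noted. ∎

## 3.

We apply this to parameters. Let ${}^LM$ be a Levi subgroup of ${}^LG$. A *pair* $(\rho,x)$ in ${}^LM$ consists of:

- a continuous lift $\rho:W_F\to{}^LM$ of $W_F\to\Gamma$ with relatively compact image;
- an element $x\in\widehat{\mathfrak m}$ that is fixed by $\rho(W_F)$ and is diagonalizable with real eigenvalues in a faithful algebraic representation.

The pair of a discrete parameter $\psi$ is $\bigl(\psi|_{W_F},\,d\psi(\operatorname{diag}(\tfrac12,-\tfrac12))\bigr)$.

**3.1** Given a pair, let $H_M$ be the connected centralizer of $\rho(W_F)$ in ${}^LM$. It is reductive by **1.2**, and its Lie algebra is
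$$\mathfrak h_M=\operatorname{Lie}Z_M\oplus\bar{\mathfrak h}_M,\qquad\text{where }\ \bar{\mathfrak h}_M=[\widehat{\mathfrak m},\widehat{\mathfrak m}]^{\rho(W_F)}.$$
Write $x=x_M+x^M$ accordingly. In terms of the eigenspaces of $\operatorname{ad}x$, the *defect* of the pair is
$$d_M(\rho,x)=\dim\mathfrak h_M(0)-\dim\mathfrak h_M(1)-\dim Z_M .$$

**Theorem:** *We have $d_M(\rho,x)=0$ if and only if $(\rho,x^M)$ is the pair of a discrete parameter in ${}^LM$. Such a parameter is unique up to conjugation by $H_M$.*

*Proof:* Apply **1.2** to the relatively compact group $\rho(W_F)\exp(i\mathbb Rx)$. Then $x$ is Hermitian and both summands of $\mathfrak h_M$ are stable under $*$. So $x_M$ and $x^M$ are Hermitian; in particular $x_M\in X_*(Z_M)\otimes\mathbb R$. Section **2** now applies to $\bar{\mathfrak h}_M$ and $x^M$, with $d=d_M(\rho,x)$.

The group $\mathrm{SL}_2(\mathbb C)$ is semisimple and simply connected. Hence the parameters in ${}^LM$ that extend $\rho$ and whose differential sends $\operatorname{diag}(\frac12,-\frac12)$ to $x^M$ correspond to the triples through $x^M$ in $\bar{\mathfrak h}_M$. By **1.3**, the discrete ones correspond to the triples with zero centralizer. Apply **2.2**. ∎

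**3.2** The hypotheses of [H2] use the following term. A semisimple element $s$ of a connected reductive group is *$q$-distinguished* if, on the derived Lie algebra, the $q$-eigenspace of $\operatorname{Ad}s$ has dimension at least that of the $1$-eigenspace.

With $\mathfrak d=[\mathfrak h_M,\mathfrak h_M]$ we have
$$d_M(\rho,x)=\bigl(\dim\mathfrak d(0)-\dim\mathfrak d(1)\bigr)+\bigl(\dim Z(H_M)-\dim Z_M\bigr).$$
Both terms are nonnegative, the first by **2.2** applied to the component of $x$ in $\mathfrak d$. Thus $d_M(\rho,x)=0$ means that $q^x$ is $q$-distinguished in $H_M$ and $Z(H_M)^\circ=Z_M$.

## 4.

We come to the hypotheses. Suppose that certain unitary cuspidal representations $\sigma$ of Levi subgroups $M$ have been assigned parameters $\psi_\sigma$ with values in ${}^LM$.

**4.1** The first hypothesis [H2, 4.3] concerns a single $\sigma$.

**(LM)** *The parameter $\psi_\sigma$ is discrete in ${}^LM$; let $(\rho,x_\sigma)$ be its pair. There are an inner form $G_0$ of $G$, Levi subgroups $L\subset M_0$ of $G_0$ and a unitary cuspidal representation $\sigma_0$ of $L$ with the following properties. We have ${}^LM_0={}^LM$, the group ${}^LL$ is minimal among the Levi subgroups containing $\rho(W_F)$ and $q^{x_\sigma}$, and:*

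*a) The representation of $M_0$ induced from $\sigma_0\otimes\chi_{x_\sigma}$ has a square-integrable subquotient $\pi_0$ such that $\mu^{G_0}(\pi_0\otimes\chi_\lambda)=\mu^G(\sigma\otimes\chi_\lambda)$ as functions of $\lambda\in a^*_{M,\mathbb C}$.*

*b) For every reduced root $\alpha$ of $A_L$ in $G_0$, a number $t>0$ is a pole of $\mu^{L_\alpha}(\sigma_0\otimes\chi_{t\alpha})$ if and only if $H_{L_\alpha}$ is not a torus and $q^{t\alpha}$ is $q$-distinguished in it.*

*Remark:* Take a maximal torus of $H_L$ whose Lie algebra contains $x_\sigma$. Its centralizer in ${}^LL$ is all of ${}^LL$ by minimality, so this torus is $Z_L$. Hence $x_\sigma\in a_L^*$, which gives a meaning to a). Since $H_L$ is the centralizer of $Z_L$ in $H_G$, it also follows that $Z_L$ is a maximal torus of $H_G$.

**4.2** The second hypothesis [H2, 4.4] serves only to make $\psi_\pi$ independent of the choice of support.

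**(LMU)** *If $\sigma$ and its conjugate $w\sigma$ by an element $w\in G$ both satisfy (LM), then $\psi_{w\sigma}=\operatorname{Int}(g)\circ\psi_\sigma$ for some $g\in\widehat G$ corresponding to $w$. This means that $\operatorname{Ad}(g)\lambda=w\lambda$ for $\lambda\in a_M^*$.*

**4.3** The third hypothesis [H2, 5.4] serves only for the converse theorem.

**(LC)** *Let $M$ be a Levi subgroup of $G$ and let $\psi$ be discrete in ${}^LM$, with pair $(\rho,x)$. Suppose that ${}^LM$ is minimal among the relevant Levi subgroups ${}^LM'$ containing $\rho(W_F)$ and $q^x$ for which $q^x$ is $q$-distinguished in $H_{M'}$ and $Z(H_{M'})^\circ=Z_{M'}$. Then $\psi$ is $\widehat M$-conjugate to $\psi_\sigma$ for some unitary cuspidal representation $\sigma$ of $M$ satisfying (LM).*

By **3.2**, the condition on ${}^LM'$ is simply $d_{M'}(\rho,x)=0$.

## 5.

We now prove the main results.

**5.1 Proposition:** *Let $\sigma$ satisfy (LM). For every $\lambda\in a_M^*$,*
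$$\operatorname{ord}_{\sigma\otimes\chi_\lambda}\mu=r(M)-d_G(\rho,x_\sigma+\lambda).$$

*Proof:* Let $R_G\supset R_M$ be the root systems of $H_G\supset H_M$ with respect to their common maximal torus $Z_L$. Thus $R_M$ consists of the roots that vanish on $a_M^*$.

By **1.1**, each $\gamma\in R_G$ vanishes on exactly one hyperplane $a^*_{L_\alpha}$, so it is a root of exactly one of the groups $H_{L_\alpha}$. It lies in $R_M$ precisely when $\alpha$ is a root in $M_0$. Each $H_{L_\alpha}$ either is a torus or has just two roots $\pm\gamma$.

In the first case, b) and **0.2** (ii) give $\mu^{L_\alpha}(\sigma_0\otimes\chi_y)\approx1$ as a function of $y\in a_L^*$. In the second case the derived Lie algebra is $\mathfrak{sl}_2$, so $q^{t\alpha}$ is $q$-distinguished exactly when $\gamma(t\alpha)=\pm1$. The same two facts then give
$$\mu^{L_\alpha}(\sigma_0\otimes\chi_y)\approx\frac{\gamma(y)}{1-\gamma(y)}\cdot\frac{-\gamma(y)}{1+\gamma(y)}.$$
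By a) and the product formula, with $x=x_\sigma+\lambda$,
$$\mu^G(\sigma\otimes\chi_\lambda)\approx\prod_{\gamma\in R_G\setminus R_M}\frac{\gamma(x)}{1-\gamma(x)}.\tag{5-1-1}$$

Each $\gamma(x)$ here is a nonconstant affine function of $\lambda$, and these numbers are the eigenvalues of $\operatorname{ad}x$ on $\mathfrak h_G/\mathfrak h_M$. Since $r(M)=\dim Z_M-\dim Z_G$, the order of the pole is
$$\dim(\mathfrak h_G/\mathfrak h_M)(1)-\dim(\mathfrak h_G/\mathfrak h_M)(0)=r(M)+d_M(\rho,x)-d_G(\rho,x).$$
Finally, $x^M=x_\sigma$ and $\psi_\sigma$ is discrete in ${}^LM$, so $d_M(\rho,x)=0$ by **3.1**. ∎

**5.2 Theorem:** *Let $\pi$ be a square-integrable representation of $G$ with a support $(M,\sigma,\lambda)$ such that $\sigma$ satisfies (LM). There is a discrete admissible parameter $\psi_\pi$ of $G$, unique up to equivalence, such that*
$$\psi_\pi|_{W_F}=\psi_\sigma|_{W_F},\qquad\psi_\pi\bigl(1,\operatorname{diag}(q^{1/2},q^{-1/2})\bigr)=q^{x_\sigma}q^{\lambda}.$$
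*Under (LMU), its equivalence class depends only on $\pi$.*

*Proof:* The two conditions say that $\psi_\pi$ has pair $(\rho,x)$, where $x=x_\sigma+\lambda$. By **0.3** we have $\lambda\in a_M^{G*}$, so $x\in[\widehat{\mathfrak g},\widehat{\mathfrak g}]$. By **0.3** and **5.1** we have $d_G(\rho,x)=0$. Existence and uniqueness now follow from **3.1**.

Any other support of $\pi$ has the form $(wMw^{-1},w\sigma,w\lambda)$. The element $g$ of (LMU) carries $(\rho,x_\sigma+\lambda)$ to $(\psi_{w\sigma}|_{W_F},x_{w\sigma}+w\lambda)$. The two resulting parameters are therefore equivalent, again by **3.1**. ∎

**5.3 Theorem:** *Assume (LC). Every discrete parameter $\psi$ of $G$ is equivalent to $\psi_\pi$ for some square-integrable representation $\pi$.*

*Proof:* Let $(\rho,x)$ be the pair of $\psi$, so that $d_G(\rho,x)=0$. Choose a relevant Levi subgroup ${}^LM$ that is minimal among those containing the pair and satisfying $d_M(\rho,x)=0$. After conjugating $\psi$, we may assume that it comes from a Levi subgroup $M$ of $G$. Put $\lambda=x_M=x-x^M$. This element lies in $a_M^*\cap[\widehat{\mathfrak g},\widehat{\mathfrak g}]=a_M^{G*}$.

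By **3.1**, $(\rho,x^M)$ is the pair of a discrete parameter in ${}^LM$. The element $\lambda$ is central in the Lie algebra of every smaller Levi subgroup, so ${}^LM$ is minimal for this pair too. By (LC), after a further conjugation by $\widehat M$, that parameter is $\psi_\sigma$ for some $\sigma$ satisfying (LM).

Now $x=x_\sigma+\lambda$, and **5.1** gives $\operatorname{ord}_{\sigma\otimes\chi_\lambda}\mu=r(M)$. By **0.3** there is a square-integrable $\pi$ with support $(M,\sigma,\lambda)$. The parameters $\psi_\pi$ and $\psi$ have the same pair, so they are equivalent. ∎

**5.4** The extension to all irreducible representations is formal, as in [H2, 5.5]. Assume (LMU), (LC), and (LM) for every $\sigma$.

Both theorems then hold for each Levi subgroup $M'$ in place of $G$. Indeed, the rank-one factors of $\mu^G$ depend on pairwise non-proportional linear forms, so sorting the factors of (5-1-1) by direction gives the same formula for $\mu^{M'}$. Moreover, for $w\in M'$ the element $g$ of (LMU) fixes $a_{M'}^*$, and so lies in $\widehat{M'}$.

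The Langlands classification [Si3], together with the description of tempered representations in [W, III.4.1], attaches to each irreducible $\pi$ a conjugacy class of triples $(M',\tau,\nu)$, where $\tau$ is square-integrable on $M'$ and $\nu\in a^*_{M'}$. Every such triple occurs. Put
$$\psi_\pi(u,h)=|u|^\nu\,\psi_\tau(u,h)\qquad(u\in W_F,\ h\in\mathrm{SL}_2(\mathbb C)).$$

**Corollary:** *The map $\pi\mapsto\psi_\pi$ is a well-defined surjection from the irreducible smooth representations of $G$ to the equivalence classes of admissible parameters. Thus, if its fibres are called $L$-packets, these classes correspond bijectively to the $L$-packets.*

*Proof:* The group ${}^LM'$ is a minimal Levi subgroup containing the image of $\psi_\pi$. All such subgroups are conjugate [B, 3.6], so $\psi_\pi$ is admissible. Independence of the triple follows as in **5.2**, because $g$ also carries $\nu$ to $w\nu$ and ${}^LM'$ to ${}^L(wM'w^{-1})$.

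Conversely, let $\psi$ be admissible. We may assume that a minimal Levi subgroup containing its image comes from some $M'\subset G$. Write the hyperbolic part of the image of a Frobenius element $\mathrm{Fr}$ as $|\mathrm{Fr}|^\nu$, with $\nu\in\widehat{\mathfrak m}'$ having real eigenvalues. Inertia has finite image, so a power of $\psi(\mathrm{Fr})$ centralizes $\psi$. Hence $\psi$ fixes $\nu$, and minimality gives $\nu\in a^*_{M'}$. The parameter $|\cdot|^{-\nu}\psi$ is then discrete in ${}^LM'$, and **5.3** applies to it. ∎

**5.5** *Remarks:* These examples explain the wording of **4.2** and **4.3**; the proofs above do not depend on them. Let $S_n$ be the irreducible $n$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. Let $\eta_1,\eta_2,\eta_3$ be distinct quadratic characters with product $1$.

(i) The printed form of (LMU) does not say that $g$ corresponds to $w$. The proof of [H2, 5.3] nevertheless needs $g$ to carry $\lambda$ to $w\lambda$, and this is not automatic.

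Take $G=\mathrm{SO}_{13}$ split. Let $\sigma=(\eta_1,\eta_1,\eta_1,\eta_2,\eta_2,\eta_2)$ be a character of the maximal torus, and let $w$ exchange the two blocks. The usual parameters of $\sigma$ and $w\sigma$ have the same centralizer $\mathrm{Sp}_6\times\mathrm{Sp}_6$, and for them (LM) involves only this group. So the printed hypotheses allow the assignment $\psi_{w\sigma}=\psi_\sigma$. For $\lambda=\frac12(5,3,1,3,1,1)$, the conjugate supports $(\sigma,\lambda)$ and $(w\sigma,w\lambda)$ would then give the inequivalent parameters
$$\eta_1S_6\oplus\eta_2(S_4\oplus S_2)\qquad\text{and}\qquad\eta_1(S_4\oplus S_2)\oplus\eta_2S_6 .$$

(ii) The printed form of (LC) omits the condition $Z(H_{M'})^\circ=Z_{M'}$. The proof of [H2, 5.4] asserts it, as an equality of ranks. For quasi-split $G$ the omission changes nothing. The centralizer of a maximal torus of $H_M$ through $q^x$ is then relevant, so both forms of minimality say that $\rho(W_F)$ lies in no proper Levi subgroup of ${}^LM$.

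In general the condition is needed. Let $G$ be the non-split inner form of $\mathrm{Sp}_6$. Up to conjugacy, its only proper relevant Levi subgroup is $\widehat M=\mathrm{GL}_2\times\mathrm{SO}_3\subset\mathrm{SO}_7$. Consider the discrete parameter
$$\psi=\eta_1S_3\oplus\eta_2S_3\oplus\eta_3 ,$$
with pair $(\rho,x)$. Up to equivalence it is the only discrete parameter of $G$ extending $\rho$.

The pair lies in ${}^LM$, and $H_M$ is a two-dimensional torus, in which $q^x$ is trivially $q$-distinguished. So the printed hypothesis does not apply to $\psi$. Nor does it apply to any parameter of $M$ whose restriction to $W_F$ is conjugate to $\rho$, because none of these is discrete. Indeed, the $\mathrm{GL}_2$-component would have to be some $\eta_iS_2$, and $\eta_i$ would then occur at least four times in $\rho$. The printed hypothesis therefore provides no cuspidal representation from which $\psi$ could arise.
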